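\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Uniqueness of equilibrium states without focal points]
{A short proof of the uniqueness of equilibrium states for geodesic flows
over manifolds without focal points}
\author{Claude}
\date{Autonomous unpublished manuscript}

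\begin{abstract}
We give a short proof of a theorem of Chen, Kao, and Park: on a closed rank 1
manifold without focal points, a H\"older potential with a pressure gap has
exactly one equilibrium state. The proof is a direct count of orbit segments.
It uses no decomposition of orbit segments, Gibbs measure, invariant
foliation, or symbolic coding.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a smooth closed connected Riemannian manifold of dimension
at least two, which has rank 1 and no focal points, and $(f_t)_{t\in\R}$ is its
geodesic flow. The unit tangent bundle $T^1M$ splits into an open invariant set
$\Reg$, where the flow has some hyperbolicity, and a compact invariant set
$\Sing$. For a continuous potential $\vp\colon T^1M\to\R$, we write $P(\vp)$
for its topological pressure and $P(\Sing,\vp)$ for the pressure of its
restriction to $\Sing$ (equal to $-\infty$ if $\Sing$ is empty). The purpose of
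this paper is to give an elementary proof of the main theorem of Chen, Kao, and
Park \cite[Theorem A]{CKP21}.

\begin{thmx}\label{thm:A}
Every H\"older potential $\vp\colon T^1M\to\R$ with $P(\Sing,\vp)<P(\vp)$ has
exactly one equilibrium state.
\end{thmx}

Results of this kind begin with Bowen's theorem on expansive systems with
specification \cite{Bow74}. In nonpositive curvature, Theorem \ref{thm:A} is
due to Knieper \cite{Kni98} for $\vp=0$, and to Burns, Climenhaga, Fisher, and
Thompson \cite{BCFT18} in general. Without focal points, surfaces were treated
in \cite{CKP20} and the zero potential in \cite{LWW20}.

Two methods have been used for general H\"older potentials. The papers
\cite{BCFT18,CKP20,CKP21} split each orbit segment into a good core and two bad
ends, prove specification for the cores by means of the horospherical
foliations, bound the pressure of the ends, and then apply the criterion of
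Climenhaga and Thompson \cite{CT16}. In nonpositive curvature, Lima and Poletti
\cite{LP24} instead code two equilibrium states by one irreducible countable
Markov flow and apply the uniqueness theorem of Buzzi and Sarig \cite{BS03};
see \cite{BCLLY26} for the coding of general flows. Each method ends with an
appeal to a substantial general theory.

The proof given here quotes no uniqueness theorem and no lemma of \cite{CKP21}.
Apart from standard facts, it relies on the flat strip theorem, the topological
transitivity of the flow, and the Brin--Katok formula. The pressure gap serves
only to exclude equilibrium states carried by $\Sing$, so we also obtain the
following statement. (In nonpositive curvature it follows from the argument of
\cite{LP24} as well.)

\begin{thmx}\label{thm:B}
A H\"older potential on $T^1M$, with or without a pressure gap, has at most one
ergodic equilibrium state $\mu$ with $\mu(\Reg)=1$.
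\end{thmx}

Here is the idea. Normalize $P(\vp)=0$. Given an ergodic equilibrium state and
a suitable set $A$ of positive measure, let $Z_n$ be the partition sum over
orbit segments of length $n$ that begin and end in $A$. Cutting typical orbits
at arbitrary subsets of their visits to $A$ shows that
\[
\sum_n Z_ne^{-sn}\geq c/s\quad\text{for small }s>0 .
\]
A second ergodic equilibrium state would give a second such sequence $Z'_n$.
Join a segment of the first kind to a segment of the second kind. Birkhoff
averages reveal, up to a bounded error, where the switch took place, and the
joined segments can be concatenated freely. As the pressure is zero, this
forces $\sum_kZ_kZ'_{n-k}$ to be bounded in $n$. The product of the two series
is then both at least $c^2/s^2$ and at most $C/s$, which is absurd.

The plan of reaching a contradiction by switching between two equilibrium
states at a variable time appears in the work of Pavlov \cite{Pav19}, which is
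the closest precedent; see Wang and Wu \cite{WW25} for flows. Pavlov derives
his lower bound from an upper bound for the partition sums of the whole space.
In rank 1, such an upper bound is what the decomposition of orbit segments is
used for. The main point of the present paper is that the averaged lower bound
above (Proposition \ref{prop:lower}) is sufficient, and that it requires no
control of segments whose endpoints lie outside $A$. We therefore need to glue
orbits only near two fixed regular vectors, which Brouwer's theorem does
directly. Counting subsets of cutting times is akin to the entropy production
argument of \cite[Section 8]{BCFT18}, and bounding a partition sum by
concatenation goes back to \cite{Bow74}. We do not revisit the other results of
\cite{CKP21}, on finer ergodic properties and on a criterion for the gap.

Section \ref{sec:geometry} contains the geometric preliminaries. Section
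\ref{sec:thermo} recalls the thermodynamic formalism and proves the lower bound.
Both theorems are proved in Section \ref{sec:proof}.

\section{Geometry}\label{sec:geometry}

\subsection{Manifolds without focal points}

For $v\in T^1M$, let $\gamma_v$ be the geodesic with initial velocity $v$. The
absence of \emph{focal points} means that $\|J(t)\|$ is strictly increasing for
$t\geq0$ whenever $J$ is a nonzero Jacobi field with $J(0)=0$. The
\emph{singular set} $\Sing$ consists of those $v$ for which $\gamma_v$ carries
a nonzero orthogonal Jacobi field that is bounded on $\R$. Such a field is
parallel, and $\Sing$ is closed and invariant; see \cite{Esc77}. The
\emph{regular set} is $\Reg:=T^1M\setminus\Sing$, and \emph{rank 1} means that
it is nonempty.

In the universal cover $\wt M$, every exponential map is a diffeomorphism. Thus
two points $x,y$ are joined by a unique geodesic segment $[x,y]$, which is
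minimizing and depends smoothly on them. We use three further known facts.

\begin{prop}\label{prop:facts}
\leavevmode
\begin{enumerate}
\item \cite[Proposition 2.8]{Kat82} If $c_1,c_2\colon[a,b]\to\wt M$ are
geodesics of any constant speeds, then for all $t\in[a,b]$,
\[
d(c_1(t),c_2(t))\leq d(c_1(a),c_2(a))+d(c_1(b),c_2(b)).
\]
\item \cite[Theorem 1]{OS76}, \cite[Theorem 2]{Esc77} Two complete geodesics of
$\wt M$ that have different images and stay a bounded distance apart bound a
flat totally geodesic strip.
\item \cite[Theorem 3.2]{Hur86}, \cite{LZ18} The flow is topologically
transitive: for nonempty open sets $U,U'\subset T^1M$, there are arbitrarily
large $t$ with $f_tU\cap U'\neq\emptyset$.
\end{enumerate}
\end{prop}

Since we allow different speeds in (1), we recall the reason for it. For
$\theta\in[0,1]$, the differential of $\exp_x\xi\mapsto\exp_x\theta\xi$ sends
$J(1)$ to $J(\theta)$, where $J$ is a Jacobi field vanishing at $x$. So this
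map is $1$-Lipschitz, and it remains to compare both $c_1$ and $c_2$ with the
geodesic from $c_1(a)$ to $c_2(b)$. In (3), one value of $t$ yields arbitrarily
large ones by Poincar\'e recurrence for the Liouville measure.

For $t\geq1$ and $v,w\in T^1M$, put
\[
d_t(v,w):=\max_{0\leq s\leq t}d(\gamma_v(s),\gamma_w(s)),\qquad
B_t(v,\delta):=\{w: d_t(v,w)<\delta\}.
\]
The metric $d_1$ is bi-Lipschitz equivalent to the Sasaki metric, so the two
have the same H\"older functions. For $n\in\N=\{1,2,\dots\}$, the metric $d_n$
is the $n$th Bowen metric of the map $f_1$ on $(T^1M,d_1)$. A pair $(v,t)$
stands for the \emph{orbit segment} $(f_sv)_{0\leq s\leq t}$.

\begin{defn}
Orbit segments $(v,t)$ and $(w,t')$ are \emph{$\rho$-close} if the
corresponding geodesic segments have lifts $[x,y]$ and $[x',y']$ with
$d(x,x')\leq\rho$ and $d(y,y')\leq\rho$.
\end{defn}

In that case the triangle inequality and Proposition \ref{prop:facts}(1) give
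\begin{equation}\label{eq:close}
|t-t'|\leq2\rho\quad\text{and}\quad d_t(v,w)\leq4\rho .
\end{equation}
Conversely, let $\inj M$ be the injectivity radius. If
$d_t(v,w)\leq\rho<\inj M$, then each lift of $\gamma_v$ stays within $\rho$ of
some lift of $\gamma_w$ on $[0,t]$, so $(v,t)$ and $(w,t)$ are $\rho$-close.

\begin{lem}\label{lem:cover}
Given $0<\rho<\inj M$ and $\delta>0$, there is $C$ such that, for every
$n\in\N$, every set $S\subset T^1M$ of $d_n$-diameter at most $\rho$ is covered
by at most $C$ balls $B_n(w,\delta)$ with $w\in S$.
\end{lem}

\begin{proof}
The segments $(w,n)$ with $w\in S$ have lifts that all start in one ball of
radius $\rho$ and all end in another. Partition each of these balls into sets
of diameter less than $\delta/2$. As $M$ is compact, the number of sets needed
is bounded in terms of $\rho$ and $\delta$. If two lifts start in the same set
and end in the same set, then their vectors are at $d_n$-distance less than
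$\delta$, by Proposition \ref{prop:facts}(1).
\end{proof}

\subsection{Hyperbolicity at a regular vector}

All the hyperbolicity we need is contained in the next lemma. Part (2) is a
version of a lemma of Ballmann \cite{Bal82}; see also \cite[Section 2]{LWW20}.

\begin{lem}\label{lem:hyp}
Let $u\in\Reg$, and let $c$ be a lift of $\gamma_u$.
\begin{enumerate}
\item There are $T\in\N$ and $\delta>0$ with the following property. If
$d_1(w,u)\leq\delta$, and $J$ is an orthogonal Jacobi field along $\gamma_w$
whose norm is monotone on $[-T,T]$, then
$\max_{[-T,T]}\|J\|\geq2\min_{[-T,T]}\|J\|$.
\item Let $r>0$. For all sufficiently large $T$, every segment $[a,b]$ with
$d(a,c(-T))\leq1$ and $d(b,c(T))\leq1$ meets the open ball $B(c(0),r)$.
\end{enumerate}
\end{lem}

\begin{proof}
If (1) fails, there are $w_n\to u$ and orthogonal Jacobi fields $J_n$ along
$\gamma_{w_n}$ with $1\leq\|J_n\|\leq2$ on $[-n,n]$. The Jacobi equation bounds
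$J_n''$ on $[-1,1]$, and hence $J_n'(0)$ is bounded. A subsequence converges to
a nonzero bounded orthogonal Jacobi field along $\gamma_u$, contradicting
$u\in\Reg$.

If (2) fails along a sequence $T_n\to\infty$, parametrize the offending
segments by $[-T_n,T_n]$ with constant speed. The speeds tend to $1$, and the
segments stay within distance $2$ of $c$ by Proposition \ref{prop:facts}(1). A
subsequence converges to a complete geodesic that stays within distance $2$ of
$c$ and misses $c(0)$. So $c$ bounds a flat strip, which gives a nonzero
orthogonal Jacobi field of constant length along $c$. This again contradicts
$u\in\Reg$.
\end{proof}

\section{Thermodynamic formalism}\label{sec:thermo}

\subsection{Topological pressure}

We refer to \cite{Wal82} for background. Let $\vp$ be continuous, with supremum
norm $\|\vp\|$, and put $\Phi(v,t):=\int_0^t\vp(f_sv)\,ds$. A set is
\emph{$(t,\ep)$-separated} if its distinct points are at $d_t$-distance greater
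than $\ep$. Let $\Lambda(\ep,t)$ be the supremum of
$\sum_{v\in E}e^{\Phi(v,t)}$ over all such sets $E\subset T^1M$. Then
\begin{equation}\label{eq:pressure}
P(\vp):=\sup_{\ep>0}\,\limsup_{t\to\infty}\frac1t\log\Lambda(\ep,t)
=\sup_\mu\Big(h_\mu(f_1)+\int\vp\,d\mu\Big),
\end{equation}
where $\mu$ ranges over the flow-invariant probability measures. The second
equality is the variational principle, and it holds equally for the flow
restricted to $\Sing$. An \emph{equilibrium state} is a measure attaining the
last supremum. Almost every ergodic component of an equilibrium state is again
an equilibrium state.

By Lemma \ref{lem:cover}, the set of vectors whose whole orbit stays within
$\frac13\inj M$ of a given orbit has zero topological entropy. That is, $f_1$
is entropy-expansive, as was first shown in \cite{LW16}. Entropy is therefore
upper semicontinuous \cite{Bow72,Mis76}, and equilibrium states exist.

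Finally, we recall the Brin--Katok formula \cite{BK83}: if $\mu$ is ergodic for
$f_1$, then
\begin{equation}\label{eq:BK}
\lim_{\delta\to0}\liminf_{n\to\infty}-\frac1n\log\mu(B_n(v,\delta))=h_\mu(f_1)
\quad\text{for $\mu$-almost every }v.
\end{equation}

\subsection{A lower bound for returning segments}

\begin{defn}\label{def:bowen}
The potential $\vp$ has the \emph{Bowen property} on a Borel set
$A\subset T^1M$, at scale $\ep$ and with constant $K$, if
$|\Phi(w,t)-\Phi(v,n)|\leq K$ whenever $n\in\N$, $v\in A\cap f_{-n}A$, and
$(w,t)$ is $\ep$-close to $(v,n)$.
\end{defn}

This property passes to subsets of $A$ and to smaller scales.

\begin{prop}\label{prop:lower}
Suppose that $P(\vp)=0$, and let $\mu$ be an equilibrium state that is ergodic
for $f_1$. Suppose that $\mu(A)>0$ and that $\vp$ has the Bowen property on $A$
at a scale $\ep<\frac12\inj M$. For each $n\in\N$, let $E_n$ be a maximal
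$(n,\ep)$-separated subset of $A\cap f_{-n}A$, and put
$Z_n:=\sum_{v\in E_n}e^{\Phi(v,n)}$. Then
\[
\liminf_{s\to0^+}\ s\sum_{n\geq1}Z_ne^{-sn}>0 .
\]
\end{prop}

\begin{proof}
Let $K$ be the Bowen constant, put $\alpha:=\mu(A)/2$, and fix $s>0$. We have
$h_\mu(f_1)=-\int\vp\,d\mu$. So \eqref{eq:BK} and the ergodic theorem provide
$\delta>0$, $N_0\in\N$, and a set $G\subset A$ of positive measure such that,
for all $v\in G$ and $N\geq N_0$,
\begin{equation}\label{eq:typical}
\mu(B_N(v,\delta))\leq e^{\Phi(v,N)+sN}
\quad\text{and}\quad
\#\{0<j<N: f_jv\in A\}\geq\alpha N .
\end{equation}

Let $\mathbf n=(n_1,\dots,n_k)$ be a tuple of positive integers with sum
$N\geq N_0$. Let $G(\mathbf n)$ be the set of $v\in G$ whose orbit lies in $A$
at each of the times $n_1,\ n_1+n_2,\ \dots,\ N$. For such a vector $v$, the
maximality of the sets $E_n$ provides $v_i\in E_{n_i}$ with
\[
d_{n_i}(f_{n_1+\dots+n_{i-1}}v,\,v_i)\leq\ep\qquad(1\leq i\leq k).
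\]
For fixed $v_1,\dots,v_k$, the vectors $v\in G(\mathbf n)$ satisfying these
inequalities form a set of $d_N$-diameter at most $2\ep$, on which
$\Phi(v,N)\leq\sum_i(\Phi(v_i,n_i)+K)$. Cover this set as in Lemma
\ref{lem:cover}, apply \eqref{eq:typical} to each ball, and sum over
$v_1,\dots,v_k$. This gives
\begin{equation}\label{eq:cut}
\mu(G(\mathbf n))\leq Ce^{sN}\prod_{i=1}^ke^KZ_{n_i},
\end{equation}
with $C$ independent of $\mathbf n$.

Now give the tuple $\mathbf n$ the weight $p^k$, where $p:=e^{2s/\alpha}-1$.
Suppose that $v\in G\cap f_{-N}A$ visits $A$ at exactly $q$ integer times in
$(0,N)$. The tuples with sum $N$ and $v\in G(\mathbf n)$ correspond to the
subsets of these $q$ times, so their total weight is
\[
p(1+p)^q\geq p(1+p)^{\alpha N}=pe^{2sN}.
\]
Hence, multiplying \eqref{eq:cut} by $p^ke^{-2sN}$ and summing over all tuples
with sum at least $N_0$, we obtain
\[
p\sum_{N\geq N_0}\mu(G\cap f_{-N}A)
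\leq C\sum_{k\geq1}\Big(pe^K\sum_{n\geq1}Z_ne^{-sn}\Big)^k .
\]
The left side is infinite, because every point of $G$ returns to $A$ infinitely
often. So the geometric series on the right has ratio at least $1$, that is,
\[
\sum_{n\geq1}Z_ne^{-sn}\geq\frac{e^{-K}}{e^{2s/\alpha}-1}.
\]
Since $K$ and $\alpha$ do not depend on $s$, the proposition follows.
\end{proof}

\section{Proofs of Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:proof}

From now on $\vp$ is H\"older continuous.

\subsection{The Bowen property}

Frequent visits to a neighborhood of a regular vector make nearby geodesics
converge exponentially. This observation goes back to Ballmann, Brin, and
Eberlein \cite[Proposition 3.10]{BBE85}. We apply it to geodesics with a common
endpoint.

\begin{prop}\label{prop:bowen}
Let $\mu$ be ergodic for $f_1$, with $\mu(\Reg)=1$. Then $\vp$ has the Bowen
property, at some scale, on some set $A$ with $\mu(A)>0$.
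\end{prop}

\begin{proof}
Pick a regular vector $u$ in the support of $\mu$, and take $T$ and $\delta$
from Lemma \ref{lem:hyp}(1). Put $V:=B_1(u,\delta/2)$, $a:=\mu(V)/2$, and
$\ep:=\min\{\delta/8,1/2\}$. By the ergodic theorem, there are $b>0$ and a set
$A$ of positive measure such that, for each choice of sign,
\begin{equation}\label{eq:visits}
\#\{0\leq j<m: f_{\pm j}v\in V\}\geq am-b\qquad(v\in A,\ m\in\N).
\end{equation}
Let $v\in A\cap f_{-n}A$, let $[x,y]$ be a lift of $(v,n)$, and let $x',y'$ be
within $\ep$ of $x,y$ respectively. Write $\Phi[x,y]$ for the integral of $\vp$
along $[x,y]$. We must bound $|\Phi[x,y]-\Phi[x',y']|$ uniformly, and we may
assume that $n\geq3$. We move one endpoint at a time.

Let $(y_\theta)_{0\leq\theta\leq1}$ run from $y$ to $y'$ along $[y,y']$ at
constant speed. Let $c_\theta$ be the unit speed geodesic with $c_\theta(0)=x'$
and $c_\theta(\ell_\theta)=y_\theta$, where
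$\ell_\theta:=d(x',y_\theta)\in[n-1,n+1]$. Then
$J_\theta:=\partial_\theta c_\theta$ is an orthogonal Jacobi field with
$J_\theta(0)=0$, and $J_\theta(\ell_\theta)$ is the component of
$\partial_\theta y_\theta$ orthogonal to $c_\theta$. Thus $\|J_\theta\|$ is
nondecreasing and at most $\ep$ on $[0,n-1]$.

By \eqref{eq:close}, the projection of $c_\theta$ stays within
$4\ep\leq\delta/2$ of $\gamma_v$ on $[0,n]$. So, by Lemma \ref{lem:hyp}(1),
$\|J_\theta\|$ at least doubles across every interval
$[j-T,j+T]\subset[0,n-1]$ such that $j$ is an integer and $f_jv\in V$. Let
$0\leq i\leq n-1$ be an integer. By \eqref{eq:visits} for the backward orbit of
$f_nv$, at least $a(n-i)-b-2T$ of these intervals lie in $[i,n-1]$. Keeping one
in every $2T$ of them, we get intervals with disjoint interiors. Therefore
\[
\|J_\theta(t)\|\leq Ce^{-\chi(n-i)}\quad\text{for }0\leq t\leq i,
\qquad\text{where }\chi:=\frac{a\log2}{2T}
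\]
and $C$ depends only on $b$ and $T$. Integrating in $\theta$ and projecting to
$M$, we find
\[
d_1(\dot c_0(t),\dot c_1(t))\leq Ce^{-\chi(n-2-t)}\qquad(0\leq t\leq n-2).
\]
As $\vp$ is H\"older, its integrals along $c_0$ and $c_1$ over $[0,n-2]$ differ
by a uniformly bounded amount. The remaining parts of the two segments have
length at most $3$. This bounds $|\Phi[x',y]-\Phi[x',y']|$.

The same argument with time reversed bounds $|\Phi[x,y]-\Phi[x',y]|$. There one
uses the geodesics that reach $y$ at time $n$, whose Jacobi fields have
nonincreasing norm, and \eqref{eq:visits} for the forward orbit of $v$.
\end{proof}

\subsection{Gluing near two regular vectors}

The next proposition takes the place of specification. The map in its proof is
a variant of Birkhoff's curve shortening.

\begin{prop}\label{prop:glue}
Let $u,u'\in\Reg$ and $0<\rho\leq1/3$. There are $T\in\N$ and open sets
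$U\ni u$ and $U'\ni u'$ with the following property. Let
$(v_1,t_1),\dots,(v_k,t_k)$ be orbit segments of length at least $T$ such that,
for each $i<k$, the vectors $f_{t_i}v_i$ and $v_{i+1}$ lie both in $U$ or both
in $U'$. Then some orbit segment can be cut into $k$ consecutive pieces, the
$i$th of which is $\rho$-close to $(v_i,t_i)$.
\end{prop}

\begin{proof}
Put $r:=\rho/3$, and choose an integer $T\geq4$ for which Lemma
\ref{lem:hyp}(2) holds at both $u$ and $u'$. Let $U$ be the set of $w$ such
that $\gamma_w$ and $\gamma_u$ have lifts at distance less than $r$ at all
times in $[-T,T]$. Define $U'$ in the same way.

Choose successively lifts $\gamma_1,c_1,\gamma_2,\dots,c_{k-1},\gamma_k$, where
$\gamma_i$ lifts $\gamma_{v_i}$ and $c_i$ lifts $\gamma_u$ or $\gamma_{u'}$, so
that both $\gamma_i(t_i+t)$ and $\gamma_{i+1}(t)$ are within $r$ of $c_i(t)$
for $|t|\leq T$. Put $x_i:=c_i(0)$, $y_0:=\gamma_1(0)$, $y_k:=\gamma_k(t_k)$,
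and
\[
D:=\prod_{i=1}^{k-1}\overline B(x_i,2r).
\]
The exponential maps identify $D$ with a product of closed Euclidean balls.

Given $(y_1,\dots,y_{k-1})\in D$, let $\sigma_i\colon[0,t_i]\to\wt M$ be the
constant speed geodesic from $y_{i-1}$ to $y_i$. Its endpoints are within
$3r=\rho$ of those of $\gamma_i|_{[0,t_i]}$, so it stays within $6r$ of
$\gamma_i$. For $i<k$, the points
\[
a_i:=\sigma_i(t_i-T)\quad\text{and}\quad b_i:=\sigma_{i+1}(T)
\]
are therefore within $7r<1$ of $c_i(-T)$ and $c_i(T)$ respectively. In
particular,
\[
0<d(a_i,x_i)\leq T+1<2T-2\leq d(a_i,b_i).
\]
Let $y_i^*$ be the interior point of $[a_i,b_i]$ at distance $d(a_i,x_i)$ from
$a_i$. By Lemma \ref{lem:hyp}(2), some $z\in[a_i,b_i]$ is within $r$ of $x_i$.
Then $d(y_i^*,z)=|d(a_i,x_i)-d(a_i,z)|\leq r$, and so $d(y_i^*,x_i)\leq2r$.

Thus $(y_i)\mapsto(y_i^*)$ maps $D$ continuously into itself, and by Brouwer's
theorem it has a fixed point. At a fixed point, the last part $[a_i,y_i]$ of
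$\sigma_i$ and the first part $[y_i,b_i]$ of $\sigma_{i+1}$ together form the
segment $[a_i,b_i]$. So $\sigma_1,\dots,\sigma_k$ join without corners into one
geodesic, whose projection is the required orbit segment.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}

Suppose that $\mu\neq\mu'$ are ergodic equilibrium states, both carried by
$\Reg$. For an ergodic flow, the time-$t$ map is ergodic for all but countably
many $t$ \cite{PS71}. Choose $t>0$ such that $f_t$ is ergodic for both
measures. After dividing all lengths by $t$ and multiplying $\vp$ by $t$, we
may assume that $t=1$. After subtracting a constant from $\vp$, we may assume
that $P(\vp)=0$.

\medskip\noindent\textbf{Step 1: choices.}
Take a continuous function $\psi$ with $\int\psi\,d\mu=2$ and
$\int\psi\,d\mu'=-2$. Proposition \ref{prop:bowen} gives sets $A,A'$ with
$\mu(A)>0$ and $\mu'(A')>0$ on which $\vp$ has the Bowen property, at a common
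scale $\ep$ and with a common constant $K$. By the ergodic theorem we may
shrink them, keeping their measures positive, so that for some $m_0>0$ and all
$\ell\geq m_0$,
\begin{equation}\label{eq:psi}
\int_{-\ell}^0\psi(f_tv)\,dt\geq\ell\quad(v\in A),\qquad
\int_0^\ell\psi(f_tv')\,dt\leq-\ell\quad(v'\in A').
\end{equation}
Decrease $\ep$ so that $2\ep<\min\{1,\inj M\}$ and so that $d_1(v,w)\leq\ep$
implies $|\psi(v)-\psi(w)|\leq1$. Put $\rho:=\ep/22$.

Pick regular vectors $u$ and $u'$ in the supports of $\mu|_A$ and
$\mu'|_{A'}$, and take $T,U,U'$ from Proposition \ref{prop:glue}. Replace $A$
by $A\cap U$ and $A'$ by $A'\cap U'$; their measures remain positive. By
transitivity, fix an orbit segment $(\xi,\tau)$ from $U$ to $U'$ and an orbit
segment $(\xi',\tau')$ from $U'$ to $U$, with $\tau,\tau'\geq T$. Fix an
integer $m\geq\tau+m_0+2\|\psi\|$, and put $Q:=2K+(\tau+\tau'+2)\|\vp\|$.

Let $E_n,Z_n$ and $E'_n,Z'_n$ be associated with $A$ and $A'$ as in
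Proposition \ref{prop:lower}. In Steps 2 and 3 we show that
\begin{equation}\label{eq:upper}
\sum_{k=T}^{n-T}Z_kZ'_{n-k}\leq18me^Q\qquad\text{for all }n\geq2T .
\end{equation}

\medskip\noindent\textbf{Step 2: distinct blocks are separated.}
Fix $n$, and let $I$ be the set of integers in $[T,n-T]$ that belong to a given
residue class modulo $m$. A \emph{block} is a list of four orbit segments
\[
(v,k),\quad(\xi,\tau),\quad(v',n-k),\quad(\xi',\tau'),
\qquad\text{where }k\in I,\ v\in E_k,\ v'\in E'_{n-k}.
\]
Its \emph{weight} is $e^{\Phi(v,k)+\Phi(v',n-k)}$, so the total weight of all
blocks is $W:=\sum_{k\in I}Z_kZ'_{n-k}$. Every block has length
$L:=n+\tau+\tau'$. Running through its four geodesic segments in turn defines a
right-continuous path $\beta\colon[0,L)\to M$. We claim that the paths
$\beta,\bar\beta$ of two distinct blocks satisfy
\begin{equation}\label{eq:sep}
d(\beta(t),\bar\beta(t))>\ep\quad\text{for some }t\in[0,L).
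\end{equation}

Let the blocks be given by $(k,v,v')$ and $(\bar k,\bar v,\bar v')$. If
$k=\bar k$, the claim holds because $E_k$ and $E'_{n-k}$ are separated.
Otherwise we may assume that $k<\bar k$, and then
$\ell:=\bar k-k-\tau\geq m_0+2\|\psi\|$. During the time interval
$[k+\tau,\bar k)$, the path $\beta$ follows the orbit segment of length $\ell$
that starts at $v'\in A'$, while $\bar\beta$ follows the one that ends at
$f_{\bar k}\bar v\in A$. By \eqref{eq:psi}, the integrals of $\psi$ along these
two segments differ by at least $2\ell$. If \eqref{eq:sep} failed, they would
differ by at most $(\ell-1)+2\|\psi\|<2\ell$. This proves the claim.

\medskip\noindent\textbf{Step 3: concatenating blocks.}
A \emph{word} is a sequence of $N$ blocks, and its weight is the product of
their weights. Proposition \ref{prop:glue} applies to the $4N$ segments of any
word. It gives an orbit segment, starting at some vector $w$, that is cut into
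$4N$ pieces. Let $0=s_0<s_1<\dots<s_N$ be such that the four pieces of the
$i$th block occupy $[s_{i-1},s_i]$, and let $\beta_i$ be the path of that
block. By \eqref{eq:close}, each piece follows its segment within $4\rho$ and
adds a time shift of at most $2\rho$. Hence
\begin{equation}\label{eq:track}
|s_i-s_{i-1}-L|\leq8\rho,\qquad
d(\gamma_w(s_{i-1}+t),\beta_i(t))\leq10\rho\quad(0\leq t<L).
\end{equation}
Put $R:=N(L+1)$, so that $s_N\leq R$. The Bowen property applies to the first
and third piece of each block, and these pieces cover all of $[0,R]$ except for
a set of length at most $N(\tau+\tau'+2)$. So $e^{\Phi(w,R)}$ is at least
$e^{-NQ}$ times the weight of the word.

Sort the words into classes according to the integers
$\lfloor s_1/\rho\rfloor,\dots,\lfloor s_N/\rho\rfloor$. By \eqref{eq:track},
each of these integers takes at most $18$ values once the preceding one is
known, so there are at most $18^N$ classes. Consider two distinct words in the
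same class, with vectors $w$ and $\bar w$. Their $i$th blocks differ for some
$i$, and the starting times of these blocks differ by less than $\rho$. By
\eqref{eq:sep} and \eqref{eq:track},
\[
d_R(w,\bar w)>\ep-10\rho-10\rho-\rho=\rho .
\]
Thus the words in each class give distinct vectors that form an
$(R,\rho)$-separated set. Summing over all words, we get
\[
e^{-NQ}W^N\leq18^N\Lambda(\rho,N(L+1)).
\]
Take $N$th roots and let $N\to\infty$. Since $P(\vp)=0$, \eqref{eq:pressure}
gives $W\leq18e^Q$. Summing over the $m$ residue classes proves
\eqref{eq:upper}.

\medskip\noindent\textbf{Step 4: the contradiction.}
Multiply \eqref{eq:upper} by $s^2e^{-sn}$ and sum over $n$. For every $s>0$,
this gives
\[
\Big(s\sum_{k\geq T}Z_ke^{-sk}\Big)\Big(s\sum_{k\geq T}Z'_ke^{-sk}\Big)
\leq18me^Q\,s .
\]
The right side tends to $0$ as $s\to0^+$. By Proposition \ref{prop:lower}, both
factors on the left stay bounded away from $0$, since the omitted terms with
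$k<T$ contribute only $O(s)$. This contradiction proves Theorem \ref{thm:B}.
\qed

\subsection{The pressure gap and the proof of Theorem \ref{thm:A}}

Assume that $P(\Sing,\vp)<P(\vp)$. An ergodic measure is carried either by
$\Sing$ or by $\Reg$. In the first case, the variational principle on $\Sing$
gives $h_\mu(f_1)+\int\vp\,d\mu\leq P(\Sing,\vp)<P(\vp)$. So every ergodic
equilibrium state is carried by $\Reg$, and by Theorem \ref{thm:B} there is at
most one. Equilibrium states exist, and almost all of their ergodic components
are equilibrium states. Hence there is exactly one equilibrium state. \qed

\end{document}
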